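\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\CP{{\mathbb{CP}}}
\newcommand\Ci{{\mathcal C}^{\infty}}
\newcommand\Hh{\widehat H^{+}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[On the two notions of pure and full almost complex structure]
{On the two notions of pure and full almost complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

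\begin{abstract}
A. Fino and A. Tomassini proved that a $\Ci$ pure and full almost complex
structure on a compact manifold is pure and full if its classes of pure type have
harmonic representatives of the same type, or if it is calibrated by a symplectic
form with the Hard Lefschetz property. We show that any taming symplectic form
suffices, and that every almost-K\"ahler structure is full. Without additional
hypotheses, neither of the two notions of pure and full structure implies the
other, in any dimension $2n\geq 6$. Finally, we prove that all the calibrated
structures of a compact connected symplectic manifold of dimension at least $6$
are pure and full if and only if $b_2=1$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,J)$ be a compact connected almost complex manifold of dimension $2n\geq4$.
A symplectic form $\omega$ {\em tames} $J$ if $\omega(v,Jv)>0$ for all $v\neq0$. If
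$\omega$ is also $J$-invariant, then $J$ is {\em calibrated} by $\omega$, or
{\em almost-K\"ahler}. In order to compare the cones of taming and of compatible
classes, T.-J. Li and W. Zhang \cite{LZ} considered the subspaces
$$
H^+=H^{1,1}_J(M)_\R,\qquad H^-=H^{(2,0),(0,2)}_J(M)_\R
$$
of $H^2(M,\R)$, formed by the classes of closed $J$-invariant and
$J$-anti-invariant forms, and the analogous subspaces
$$
H_+=H_{1,1}^J(M)_\R,\qquad H_-=H_{(2,0),(0,2)}^J(M)_\R
$$
of $H_2(M,\R)$, defined by closed currents. They call $J$ {\em $\Ci$ pure} if
$H^+\cap H^-=0$, {\em $\Ci$ full} if $H^++H^-=H^2(M,\R)$, {\em pure} if
$H_+\cap H_-=0$, and {\em full} if $H_++H_-=H_2(M,\R)$. By
\cite[Proposition 2.5]{LZ},
\begin{equation}\label{LZimpl}
\Ci\text{ full}\ \Longrightarrow\ \text{pure},\qquad\qquad
\text{full}\ \Longrightarrow\ \Ci\text{ pure}.
\end{equation}
In dimension $4$ all four properties hold, and in any dimension an almost-K\"ahler
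structure is $\Ci$ pure (see \cite{DLZ,FT}).

The implications \eqref{LZimpl} leave open whether a $\Ci$ pure and full structure
is full. The main theorem of A. Fino and A. Tomassini \cite[Theorem 3.7]{FT} says
that this is so if $n=2$, or if, for some Hermitian metric, all the classes in
$H^+$ and in $H^-$ have harmonic representatives of the corresponding type. By
\cite[Theorem 4.1]{FT} it is also so if $J$ is calibrated by a symplectic form
satisfying the Hard Lefschetz condition. Further criteria, both for
almost-K\"ahler structures and both based on these theorems, were given by
Angella, Tomassini and Zhang \cite[Remark 2.4]{ATZ} and by Tan, Wang and Zhou
\cite[Theorem 2.5]{TWZ}. The aim of this paper is to determine which of the
hypotheses are needed.

After some preliminaries in Section \ref{prelim}, we prove in Section
\ref{currents} that $H_+$ is always the annihilator of $H^-$ (Theorem
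\ref{duality}). This gives a necessary and sufficient condition for fullness. It
follows that harmonic representatives for $H^-$ alone make $J$ full, with no other
assumption. In particular, {\em every almost-K\"ahler structure is full} (Theorem
\ref{harmonic}). For integrable $J$, both implications in \eqref{LZimpl} turn out
to be equivalences.

In Section \ref{tamed} we show that {\em a $\Ci$ full structure which is tamed by a
symplectic form is pure and full} (Theorem \ref{tamedthm}). Thus the Hard
Lefschetz condition, the $J$-invariance of $\omega$ and the $\Ci$ pureness can be
removed simultaneously from \cite[Theorem 4.1]{FT}. An example on
$\T^4\times S^2$ shows that a tamed structure in general need not even be $\Ci$
pure.

In Section \ref{family} we disprove the unconditional statement: {\em in every
dimension $2n\geq6$ there is a $\Ci$ pure and full structure which is not full,
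and a pure and full structure which is not $\Ci$ full} (Theorem \ref{counter} and
Corollary \ref{alldim}). The first example satisfies the harmonicity assumption on
$H^+$. So that half of the assumption in \cite[Theorem 3.7]{FT} is superfluous,
while the other half cannot be omitted.

The last section concerns the problem, posed at the end of \cite[Section 4]{FT}, of
finding a Hard Lefschetz manifold with a calibrated structure which is not pure and
full. We prove that {\em every compact connected symplectic manifold with $n\geq3$
and $b_2\geq2$ has a calibrated structure which is not pure} (Theorem
\ref{nonpure}). We also show that the converse of \cite[Theorem 4.1]{FT} fails on
$\CP^2\times\T^2$. Altogether, for $n\geq3$ no implications other than
\eqref{LZimpl} hold among the four properties (Corollary \ref{complete}).

\section{Invariant and anti-invariant forms}\label{prelim}

Forms and currents are real unless they are visibly complex, and convergence of
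tensors is meant in the $\Ci$ topology. We orient $M$ by $J$ and let $J$ act on
forms by $(J\gamma)(v_1,\ldots,v_k)=\gamma(Jv_1,\ldots,Jv_k)$. This action
preserves wedge products and is trivial in degree $2n$. On $2$-forms it is an
involution, with eigenspaces $\Omega^\pm$ and projections
$\gamma^\pm=\frac12(\gamma\pm J\gamma)$. The eigenspaces are orthogonal for any
$J$-Hermitian metric. We denote by $\mathcal Z^\pm$ the space of closed forms in
$\Omega^\pm$. If $\alpha\in\Omega^-$, then $\alpha(v,Jv)=0$ for every $v$.

A $2$-current has bidimension $(1,1)$ if it vanishes on $\Omega^-$, and bidimension
$(2,0)+(0,2)$ if it vanishes on $\Omega^+$. The classes of the closed currents of
these two kinds form $H_+$ and $H_-$ respectively. Writing $\Ann$ for annihilators
under the perfect pairing of $H_2(M,\R)$ with $H^2(M,\R)$, we have
\begin{equation}\label{trivial}
H_+\subseteq\Ann H^-,\qquad H_-\subseteq\Ann H^+ .
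\end{equation}

The operator in the next lemma was used in dimension $4$ by Lejmi \cite{Lej}. The
finite dimensionality of $\mathcal Z^-$ in all dimensions is due to Hind, Medori
and Tomassini \cite{HMT2}.

\begin{lemma}\label{elliptic}
For any $J$-Hermitian metric, the operator
$$
P:\Omega^-\to\Omega^-,\qquad P\psi=(d^*d\psi)^-,
$$
is self-adjoint and elliptic, with kernel $\mathcal Z^-$. The condition
$\mathcal Z^-=0$ is open in $J$.
\end{lemma}

\begin{proof}
For the $L^2$ product we have $(P\psi,\psi')=(d\psi,d\psi')$, which gives the
self-adjointness and the kernel. Up to sign, the quadratic form of the symbol at a
covector $\xi\neq0$ is $|\xi\wedge\psi|^2$. If $\xi\wedge\psi=0$, then applying $J$
we get $J\xi\wedge\psi=0$. So $\psi$ is a multiple of the invariant form
$\xi\wedge J\xi$, and hence $\psi=0$. Thus $P$ is elliptic.

Therefore $\mathcal Z^-=0$ if and only if $P:W^{2,2}\to L^2$ is invertible. For $J'$
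near $J$, identify the bundles of anti-invariant forms by projection, and use the
$J'$-invariant part of the metric. The resulting operator depends continuously on
$J'$, and invertibility is an open condition.
\end{proof}

The second lemma is a version of the theorem of \cite{HMT2} that a tamed structure
has no non-zero exact anti-invariant forms.

\begin{lemma}\label{positive}
Let $\omega$ tame $J$ and let $0\neq\alpha\in\Omega^-$. Then there is an integer $k$,
with $2\leq2k\leq n$, such that $\int_M\alpha^{2k}\wedge\omega^{n-2k}>0$.
\end{lemma}

\begin{proof}
At a given point there is a basis $\theta^1,\ldots,\theta^n$ of $(1,0)$-forms such
that $\alpha=\phi+\bar\phi$, with $\phi=\sum_{j=1}^m\theta^{2j-1}\wedge\theta^{2j}$.
Let $k$ be the largest value of $m$ on $M$. Where $m<k$ we have $\alpha^{2k}=0$.
Where $m=k$,
$$
\alpha^{2k}=\binom{2k}{k}\phi^k\wedge\bar\phi^k
=(2k)!\,\prod_{j=1}^{2k}\bigl(i\,\theta^j\wedge\bar\theta^j\bigr).
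$$
At such a point $\alpha^{2k}\wedge\omega^{n-2k}$ has the sign of $\omega^{n-2k}$ on
the complex subspace $K=\{\theta^1=\cdots=\theta^{2k}=0\}$. This sign is positive,
because the forms $\omega^++t\omega^-$, $0\leq t\leq1$, all tame $J$ and so are
non-degenerate on $K$.
\end{proof}

\section{Pure and full almost complex structures and currents}\label{currents}

The two inclusions in \eqref{trivial} behave differently. To describe the second
one we need the following

\begin{definition}
We denote by $\Hh$ the space of classes $a\in H^2(M,\R)$ which have a sequence of
closed representatives $\beta_k$ with $\beta_k^-\to0$.
\end{definition}

No bound is imposed on $\beta_k^+$. Clearly $H^+\subseteq\Hh$.

\begin{theorem}\label{duality}
On any compact almost complex manifold,
$$
H_+=\Ann H^-,\qquad H_-=\Ann\Hh .
$$
Consequently, $J$ is pure if and only if $\Hh+H^-=H^2(M,\R)$, and $J$ is full if and
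only if $\Hh\cap H^-=0$.
\end{theorem}

\begin{proof}
Fix a Hermitian metric and let $A\in\Ann H^-$. By Hodge theory, $A$ is the class of
the current $(\,\cdot\,,h)$ for a harmonic $2$-form $h$. For
$\alpha\in\mathcal Z^-$ we have $(\alpha,h^-)=(\alpha,h)=0$. By Lemma
\ref{elliptic} and the Fredholm alternative, $h^-=P\psi$ for some
$\psi\in\Omega^-$. Then $h'=h-d^*d\psi$ lies in $\Omega^+$, so the current
$(\,\cdot\,,h')$ has bidimension $(1,1)$. It agrees with $(\,\cdot\,,h)$ on closed
forms. Hence it is closed and represents $A$. Together with \eqref{trivial}, this
proves the first equality.

The second one is a Hahn--Banach argument of the kind used in
\cite[Section 2.3]{LZ}. Let $B\subseteq\Omega^-$ be the closure of
$\{(d\nu)^-\mid\nu\in\Omega^1(M)\}$. For a closed $2$-form $\beta$, we have
$[\beta]\in\Hh$ if and only if $\beta^-\in B$. The closed currents of bidimension
$(2,0)+(0,2)$ are exactly the maps $\gamma\mapsto T(\gamma^-)$, where $T$ is a
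continuous functional on $\Omega^-$ vanishing on $B$. All of them vanish on $\beta$
if and only if $\beta^-\in B$. Thus $\Ann H_-=\Hh$.

The last assertion follows by taking annihilators.
\end{proof}

\begin{cor}\label{criterion}
A $\Ci$ pure and full structure is pure and full if and only if $\Hh=H^+$.
\end{cor}

Theorem \ref{duality} can also be read as follows: $J$ is full if and only if
\begin{equation}\label{test}
\text{every non-zero class in $H^-$ pairs non-trivially with some class in $H_-$.}
\end{equation}

\begin{theorem}\label{harmonic}
Suppose that, for some $J$-Hermitian metric, every class in $H^-$ has a harmonic
representative in $\mathcal Z^-$. Then $J$ is full. In particular, every
almost-K\"ahler structure on a compact manifold is full.
\end{theorem}

\begin{proof}
If $0\neq\alpha\in\mathcal Z^-$ is harmonic, then the current
$(\,\cdot\,,\alpha)$ is closed, vanishes on $\Omega^+$ and is positive on $\alpha$.
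So \eqref{test} holds.

If $\omega$ is the fundamental form of the metric, then
$*\alpha=\alpha\wedge\omega^{n-2}/(n-2)!$ for all $\alpha\in\Omega^-$. Hence, as
observed in \cite[Proposition 2.8]{DLZ}, the elements of $\mathcal Z^-$ are harmonic
when $d\omega=0$.
\end{proof}

The same formula shows that the hypothesis always holds for $n=2$. In view of
\eqref{LZimpl}, Theorem \ref{harmonic} therefore contains Theorems 3.7 and 4.1 of
\cite{FT}.

Recall from \cite[Section 2.2.3]{LZ} that $J$ is {\em closed} if and only if
$d\Omega^+$ is a closed subspace of $\Omega^3(M)$, and that integrable structures
are closed by a result of Harvey and Lawson \cite{HL}.

\begin{prop}\label{closed}
If $J$ is closed, in particular if it is integrable, then $\Hh=H^+$. Hence $J$ is
pure if and only if it is $\Ci$ full, and it is full if and only if it is $\Ci$ pure.
\end{prop}

\begin{proof}
Let $[\beta_k]=a$ and $\beta_k^-\to0$. Then $d\beta_k^+=-d\beta_k^-\to0$. The open
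mapping theorem for $d:\Omega^+\to d\Omega^+$ gives $\gamma_k\in\Omega^+$ with
$d\gamma_k=d\beta_k^+$ and $\gamma_k\to0$. The classes
$[\beta_k^+-\gamma_k]=a-[\beta_k^-+\gamma_k]$ lie in the finite-dimensional space
$H^+$ and converge to $a$. So $a\in H^+$, and Theorem \ref{duality} applies.
\end{proof}

The next lemma will allow us to construct our examples in dimension $6$ only.

\begin{lemma}\label{product}
Each of the four properties holds for $(M,J)$ if and only if it holds for the
product structure on $M'=M\times\CP^m$, $m\geq1$.
\end{lemma}

\begin{proof}
We have $H^2(M',\R)=H^2(M,\R)\oplus\R c$, where $c$ is the Fubini--Study class.
Pulling back from the factors, and restricting to $M$ and to a projective line, we
find
$$
H^+(M')=H^+(M)\oplus\R c,\quad \Hh(M')=\Hh(M)\oplus\R c,\quad H^-(M')=H^-(M).
$$
Now apply Theorem \ref{duality}.
\end{proof}

\section{Tamed almost complex structures}\label{tamed}

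When $\omega$ only tames $J$, we no longer know that closed anti-invariant forms are
harmonic. We use their powers instead to produce the currents required in
\eqref{test}.

\begin{theorem}\label{tamedthm}
Let $J$ be an almost complex structure on a compact manifold $M$, tamed by a
symplectic form $\omega$. If $[\omega]\in H^++H^-$, then $J$ is full. In particular,
if $J$ is $\Ci$ full, then it is both $\Ci$ pure and full and pure and full.
\end{theorem}

\begin{proof}
Write $[\omega]=[\beta]+[\alpha_0]$, with $\beta\in\mathcal Z^+$ and
$\alpha_0\in\mathcal Z^-$. The closed form $\omega'=\omega-\alpha_0$ still tames $J$,
and it is cohomologous to $\beta$. Let $0\neq\alpha\in\mathcal Z^-$, and let $k$ be
given by Lemma \ref{positive} for $\alpha$ and $\omega'$. The $(2n-2)$-form
$$
\Theta=\alpha^{2k-1}\wedge\beta^{n-2k}
$$
is closed and satisfies $J\Theta=-\Theta$. Since $J$ acts trivially in degree $2n$,
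we have $\gamma\wedge\Theta=0$ for all $\gamma\in\Omega^+$. Hence
$\gamma\mapsto\int_M\gamma\wedge\Theta$ is a closed current of bidimension
$(2,0)+(0,2)$. By Stokes' theorem, its value on $\alpha$ is
$$
\int_M\alpha^{2k}\wedge\beta^{n-2k}=\int_M\alpha^{2k}\wedge(\omega')^{n-2k}>0 .
$$
So \eqref{test} holds and $J$ is full. The last assertion follows from
\eqref{LZimpl}.
\end{proof}

The assumption on $[\omega]$ cannot be dropped, even near a K\"ahler structure.

\begin{ex}\label{tamedex}
{\bf (A tamed structure which is not $\Ci$ pure)}
Consider $S^2=\{(\zeta,x)\in\C\times\R\mid|\zeta|^2+x^2=1\}$ with the holomorphic
coordinate $w=\zeta/(1-x)$. Put $\vartheta=\arg\zeta$ and
$$
f_1=e^x\zeta,\qquad f_2=ie^{-x}\bar\zeta .
$$
Away from the poles, $d\log w=dx/(1-x^2)+i\,d\vartheta$ and
$$
d\log f_1=(dx+i\,d\vartheta)-\frac{x\,dx}{1-x^2},\qquad
d\log f_2=-(dx+i\,d\vartheta)-\frac{x\,dx}{1-x^2}.
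$$
Hence $\bar\partial f_1$ and $\bar\partial f_2$ vanish at the points of the equator
$\{x=0\}$, and
$$
\sigma:=df_1\wedge df_2=-2x\,dx\wedge d\vartheta
$$
is a real exact form, equal to $x$ times an area form. So there are smooth vector
fields $W_1,W_2$ of type $(1,0)$ on $S^2$ with $\iota_{W_j}\sigma=\bar\partial f_j$.
From
$$
\sigma=\partial f_1\wedge\iota_{W_2}\sigma-\partial f_2\wedge\iota_{W_1}\sigma
=(W_2f_1-W_1f_2)\,\sigma
$$
we get $W_2f_1-W_1f_2=1$.

Let $\T^4=\C^2/\Z[i]^2$, with coordinates $z_1,z_2$. Define $J_\eps$ on
$\T^4\times S^2$ by requiring its $(0,1)$-vectors to be spanned by $T^{0,1}S^2$ and
$$
V_j=\frac{\partial}{\partial\bar z_j}+\eps W_j,\qquad j=1,2.
$$
For small $\eps>0$ it is tamed by the product K\"ahler form. The forms $dz_j$ have
type $(1,0)$, so $\alpha=dz_1\wedge dz_2+d\bar z_1\wedge d\bar z_2$ belongs to
$\mathcal Z^-$. The closed real form
$$
\gamma=\eps^2\alpha+\eps\sum_{j=1}^2\bigl(df_j\wedge d\bar z_j+d\bar f_j\wedge dz_j\bigr)+\sigma
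$$
is cohomologous to $\eps^2\alpha$. For $U\in T^{0,1}S^2$ it satisfies
$$
\gamma(V_j,U)=\eps\bigl(\sigma(W_j,U)-Uf_j\bigr)=0,\qquad
\gamma(V_1,V_2)=\eps^2(1+W_1f_2-W_2f_1)=0 .
$$
Thus $\gamma$ has type $(1,1)$, and $0\neq[\alpha]\in H^+\cap H^-$. So $J_\eps$ is
not $\Ci$ pure, and by \eqref{LZimpl} it is not full.
\end{ex}

\section{A family of almost complex structures in dimension six}\label{family}

By Corollary \ref{criterion}, in order to separate the two notions we need a class
which has invariant representatives up to an arbitrarily small error, but has no
invariant representative. Our starting point is the $\Ci$ full, non $\Ci$ pure
structure on $SU(2)\times\T^3$ of Angella and Tomassini (\cite{AT}; see also
\cite[Remark 1.4]{HMT1}). We replace $SU(2)$ by a compact quotient of $PSL(2,\R)$,
and let the structure depend on one coordinate of the torus.

\subsection{A $6$-dimensional manifold $M^6$}
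The group $G=PSL(2,\R)$ has a left-invariant coframe with structure equations
$$
de^1=e^{23},\qquad de^2=e^{31},\qquad de^3=-e^{12},
$$
where $e^{ij}=e^i\wedge e^j$. Let $e_1,e_2,e_3$ be the dual frame. Let
$\Gamma\subset G$ be the $(2,3,7)$ triangle group. Then $Y=\Gamma\backslash G$ is the
Brieskorn homology sphere $\Sigma(2,3,7)$ (see \cite{Mil}), and the coframe descends
to $Y$. The element $\kappa=\exp(\pi e_3)$ has
$\mathrm{Ad}_\kappa=\mathrm{diag}(-1,-1,1)$, and $\kappa^2=1$ because $G$ has trivial
centre.

Let $x,y,z$ be coordinates on $\T^3=(\R/2\pi\Z)^3$. On $\widetilde M=\T^3\times Y$
consider the free involution
$$
\tau(x,y,z,q)=(-x,-y,z+\pi,q\kappa).
$$
It changes the signs of $dx,dy,e^1,e^2$, and fixes $dz$ and $e^3$. Set
$M^6=\widetilde M/\tau$. Since $H^2(\widetilde M,\R)=H^2(\T^3,\R)$, we have
$$
H^2(M^6,\R)=\R\,a,\qquad a=[dx\wedge dy].
$$

Fix a smooth odd $2\pi$-periodic function $t=t(x)$ such that $t^2<1$ whenever
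$\cos x\neq0$, and $t-1$ vanishes to infinite order at $\pi/2$. For instance, take
$$
t(x)=\sin x\,\bigl(\sin^2x+\exp(-1/\cos^2x)\bigr)^{-1/2}.
$$
For $s\in\{0,1\}$ put
$$
\lambda=e^1+te^3,\qquad \eta=dy+s\,t'e^1 ,
$$
and let $J_s$ be the almost complex structure with $(1,0)$-forms
\begin{equation}\label{Js}
\varphi^1=dx+i\lambda,\qquad\varphi^2=\eta+ie^2,\qquad\varphi^3=dz+ie^3 .
\end{equation}
As $t$ is odd and $t'$ is even, $\tau$ changes the signs of $\varphi^1,\varphi^2$ and
fixes $\varphi^3$. So $J_s$ descends to $M^6$.

\begin{theorem}\label{counter}
On $M^6$ the following hold.
\begin{enumerate}
\item[(i)] For $J_1$ we have $H^+=0$, $H^-=H^2(M^6,\R)$ and $H_+=H_-=0$. So $J_1$ is
$\Ci$ pure and full, but it is not full.
\item[(ii)] For $J_0$ we have $H^+=H^-=0$, $H_+=H_2(M^6,\R)$ and $H_-=0$. So $J_0$ is
pure and full, but it is not $\Ci$ full.
\end{enumerate}
\end{theorem}

By Theorem \ref{duality}, this is a consequence of the two lemmas below.

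\subsection{Closed forms of pure type}
\begin{lemma}
For $s\in\{0,1\}$ we have $a\notin H^+$. Moreover, $a\in H^-$ if and only if $s=1$.
\end{lemma}

\begin{proof}
If $s=1$, then
$$
\re(\varphi^1\wedge\varphi^2)=dx\wedge\eta-\lambda\wedge e^2=dx\wedge dy+d(te^1+e^3),
$$
so $a\in H^-$.

Now suppose that $\beta=dx\wedge dy+d\nu$ is a form on $\widetilde M$ with
$J_s\beta=\epsilon\beta$, where $\epsilon=\pm1$. Express forms in the coframe
$dx,dy,dz,e^1,e^2,e^3$, and average their coefficients over the hypersurfaces
$\{x=\mathrm{const}\}$. This operation commutes with $J_s$, whose coefficients depend
only on $x$. It commutes with $d$, because the structure equations have constant
coefficients and $\partial_y,\partial_z,e_1,e_2,e_3$ preserve the volume form
$dy\wedge dz\wedge e^{123}$. So we may assume that the coefficients of $\nu$ depend
only on $x$. Then
$$
\beta=d(p_1e^1+p_2e^2+p_3e^3)+dx\wedge(u\,dy+v\,dz),
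$$
where $p_j,u,v$ are periodic functions of $x$, and $u$ has mean value $1$.

Substitute $e^1=\lambda-te^3$ and $dy=\eta-st'e^1$, and put $w=p_1'-st'u$. We obtain
\begin{align*}
\beta={}&(p_1-tp_3)\,e^{23}-\lambda\wedge(p_3e^2+p_2e^3)\\
&+dx\wedge\bigl(w\lambda+u\eta+p_2'e^2+v\,dz+(p_3'-tw)e^3\bigr).
\end{align*}
By \eqref{Js},
$$
J_se^{23}=\eta\wedge dz,\qquad J_s(dx\wedge e^3)=-\lambda\wedge dz,\qquad
J_s(dx\wedge\eta)=\lambda\wedge e^2 .
$$
The monomials $\eta\wedge dz$ and $\lambda\wedge dz$ do not occur in $\beta$.
Therefore $J_s\beta=\epsilon\beta$ implies
\begin{equation}\label{system}
p_1=tp_3,\qquad p_3'=tw,\qquad p_3=-\epsilon u .
\end{equation}

Let $\epsilon=1$. Then $w=-tu'-(1+s)t'u$, and the second equation in \eqref{system}
becomes
$$
(1-t^2)\,u'=(1+s)\,tt'u .
$$
Hence $(1-t^2)^{1+s}u^2$ is constant. Evaluating at $\pi/2$, we see that the constant
is $0$. Since $1-t^2\neq0$ on a dense set, $u=0$. This is impossible, since $u$ has
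mean value $1$.

Let $\epsilon=-1$. Since $dx\wedge\lambda$ is invariant, we also have $w=0$. By
\eqref{system}, $u=p_3$ is constant. So $u=1$, $p_1=t$, and $0=w=(1-s)t'$. As $t$ is
not constant, $s=1$.
\end{proof}

\subsection{Approximately invariant forms}
\begin{lemma}
For $s\in\{0,1\}$ we have $a\in\Hh$.
\end{lemma}

\begin{proof}
Let $J_*$ be the structure on $\widetilde M$ given by \eqref{Js} with $t$ replaced by
the constant $1$. The tensor $J_s-J_*$ vanishes to infinite order along
$\{x=\pi/2\}$. The form $\lambda_*=e^1+e^3$ satisfies
$d\lambda_*=-\lambda_*\wedge e^2$. So, for every periodic function $u(x)$, the closed
form
$$
\beta_u=u\,dx\wedge dy-d(u\lambda_*)
=u\,(dx\wedge dy+\lambda_*\wedge e^2)-u'\,dx\wedge\lambda_*
$$
is $J_*$-invariant.

Rescaling a bump function, choose $u=u_\delta$ of mean value $1$, supported in
$\{|x-\pi/2|\leq\delta\}$, with $\|u_\delta\|_{C^m}=O(\delta^{-m-1})$ for each $m$.
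Then $\beta_u$ is cohomologous to $dx\wedge dy$, and its $J_s$-anti-invariant part is
$\frac12(J_*\beta_u-J_s\beta_u)$. On the support of $\beta_u$, the tensor $J_s-J_*$
and each of its derivatives are $O(\delta^N)$ for all $N$. Hence this anti-invariant
part tends to $0$ as $\delta\to0$. Since $\tau$ preserves $J_s$, the same is true for
the forms $\frac12(\beta_u+\tau^*\beta_u)$. These descend to $M^6$ and represent $a$.
\end{proof}

This proves Theorem \ref{counter}. By Lemma \ref{product} we obtain the following

\begin{cor}\label{alldim}
For every $n\geq3$, the manifold $M^6\times\CP^{n-3}$ has a $\Ci$ pure and full
structure which is not full, and a pure and full structure which is not $\Ci$ full.
\end{cor}

\begin{rem}
For the first of these structures, $H^+$ is zero if $n=3$. If $n>3$ it is spanned by
the Fubini--Study form, which is harmonic for a product metric. So in
\cite[Theorem 3.7]{FT} it is not enough to assume harmonicity for $H^+$.
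\end{rem}

\begin{rem}
By Proposition \ref{closed}, $J_0$ and $J_1$ are not closed in the sense of
\cite{LZ}. The construction uses a function which is flat at a point. We do not know
whether $\Hh=H^+$ holds for all real-analytic structures.
\end{rem}

\section{Calibrated structures and Hard Lefschetz condition}\label{calibrated}

By Theorem \ref{harmonic}, a calibrated structure is pure and full as soon as it is
pure. We first show that it need not then be $\Ci$ full, even if the symplectic form
is K\"ahler and so satisfies the Hard Lefschetz condition.

\subsection{The manifold $\CP^2\times\T^2$}
\begin{prop}\label{converse}
The standard K\"ahler form of $\CP^2\times\T^2$ calibrates almost complex structures
which are pure and full, but not $\Ci$ full. They can be taken arbitrarily close to
the standard complex structure $I$.
\end{prop}

\begin{proof}
On $\C^2\setminus\{0\}\subset\CP^2$, with coordinates $w=(w_1,w_2)$, put
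$x=\log|w|^2$ and $h=|w|^2/(1+|w|^2)$. Define $SU(2)$-invariant real forms $e^j$ by
$$
dx+ie^1=2\,\partial\log|w|^2,\qquad e^2+ie^3=2|w|^{-2}(w_1dw_2-w_2dw_1).
$$
They satisfy $de^1=e^{23}$, $de^2=e^{31}$, $de^3=e^{12}$, and the Fubini--Study form
is $\omega_{FS}=d(he^1)$. Let $y,z$ be coordinates on $\T^2$, and set
$\psi^2=\sqrt h\,(e^2+ie^3)$ and $\psi^3=dy+i\,dz$. The K\"ahler form is
$$
\omega=\omega_{FS}+dy\wedge dz=\frac{dh}{dx}\,dx\wedge e^1
+\frac i2\bigl(\psi^2\wedge\bar\psi^2+\psi^3\wedge\bar\psi^3\bigr).
$$
For $0<\eps<1$ let $f=\eps\exp(-x^2)$, and define $J$ by the $(1,0)$-forms
$$
dx+ie^1,\qquad\varphi^2=\psi^2+f\bar\psi^3,\qquad\varphi^3=\psi^3+f\bar\psi^2 .
$$
It is calibrated by $\omega$, since
$\sum\varphi^j\wedge\bar\varphi^j=(1-f^2)\sum\psi^j\wedge\bar\psi^j$.

Let $\ell$ be the line at infinity, and let $\rho$ be the distance from
$Z=(\{0\}\cup\ell)\times\T^2$. Then $\rho$ is comparable to $\exp(-|x|/2)$. The
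functions $x$ and $h^{\pm1/2}$, the coframe, its dual frame, and each of their
derivatives are bounded by powers of $\rho^{-1}$. On the other hand, $f$ and its
derivatives are $O(\rho^N)$ for all $N$. So $J$ extends smoothly across $Z$, it agrees
with $I$ to infinite order along $Z$, and it tends to $I$ as $\eps\to0$.

We claim that $[\omega_{FS}]\notin H^+$. Otherwise, some $\beta=\omega_{FS}+d\nu$ is
$J$-invariant. By averaging we may take $\nu$ invariant under $SU(2)\times\T^2$, so
that its coefficients depend only on $x$. Let $p(x)$ be the coefficient of $e^1$. On
the $J$-invariant distribution $\{dx=e^1=0\}$ we have $\beta=(h+p)e^{23}$. The
$(2,0)$-part of $\psi^2\wedge\bar\psi^2=-2ihe^{23}$ is
$-f(1-f^2)^{-2}\varphi^2\wedge\varphi^3\neq0$. Therefore $p=-h$, which tends to $-1$
as $x\to+\infty$. But $p$ is the value of $\nu$ on the generator of the action
$w\mapsto\exp(i\theta/2)w$. This vector field is smooth on $\CP^2$ and vanishes along
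$\ell$. So $p\to0$, a contradiction.

Next we show that $[\omega_{FS}]\in\Hh$. Let $\chi$ be a smooth function equal to $0$
on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The form $he^1$ is smooth at the origin,
and $(1-h)e^1=2\im\partial\log h$ is smooth along $\ell$. Hence
$$
\beta_k=\omega_{FS}+d\bigl((\chi(x-k)-h)e^1\bigr)
=\chi'(x-k)\,dx\wedge e^1+\chi(x-k)\,e^{23}
$$
is a smooth $I$-invariant representative of $[\omega_{FS}]$. It is supported where
$\rho=O(\exp(-k/2))$, and each of its $C^m$ norms grows at most exponentially in $k$.
Since $J-I$ is flat along $Z$, we get $\beta_k^-\to0$.

As $[\omega]\in H^+$ and $b_2=2$, we conclude that $H^+=\R[\omega]$ and that $\Hh$ is
the whole second cohomology group. By Theorems \ref{duality} and \ref{harmonic}, $J$
is pure and full and $H^-=0$. So $J$ is not $\Ci$ full.
\end{proof}

\subsection{Calibrated structures which are not pure}
A calibrated structure which is not $\Ci$ full was found in \cite{ATZ} on the Iwasawa
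manifold, where the Hard Lefschetz condition fails. We now prove the following

\begin{theorem}\label{nonpure}
Every compact connected symplectic manifold $(M,\omega)$ of dimension $2n\geq6$ has a
calibrated almost complex structure such that
$$
H^+=\R[\omega],\qquad H^-=0,\qquad H_+=H_2(M,\R),\qquad H_-=\Ann[\omega].
$$
Consequently, all the structures calibrated by $\omega$ are pure and full if and only
if $b_2(M)=1$.
\end{theorem}

We begin with a local statement. It is an analogue of the fact, recalled in
\cite[Section 1]{LZ}, that for $n\geq3$ a generic $J$ is not even locally
almost-K\"ahler. The proof counts dimensions in jet spaces, in the spirit of
\cite[2.3.8]{Gro}. Let $\omega_0$ be the standard symplectic form of $\C^n$.

\begin{lemma}\label{jets}
Let $n\geq3$. There are an integer $r$ and an open dense set $\mathcal U$ of $r$-jets
at $0$ of $\omega_0$-calibrated structures with the following property. If
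$j^r_0J\in\mathcal U$, and $\beta$ is a closed $2$-form near $0$ with
$j^r_0(\beta^-)=0$, then $\beta(0)\in\R\,\omega_0$.
\end{lemma}

\begin{proof}
The calibrated structures correspond to the fields of complex symmetric matrices $\mu$
with $\|\mu\|<1$, the $(0,1)$-vectors being spanned by
$V_j=\partial_{\bar z_j}+\sum_m\mu_{jm}\partial_{z_m}$. The condition
$j^r_0(\beta^-)=0$ means that the functions $E_{jl}=\beta(V_j,V_l)$, $j<l$, have zero
$r$-jet. These equations are polynomial in the jets of $\mu$ and $\beta$. So the set
$\mathcal S$ of $r$-jets of $\mu$ for which the property fails is semialgebraic, and it
is enough to show that it has empty interior. The linear symplectic group preserves
$\mathcal S$ and acts transitively on the values $\mu(0)$. Hence it suffices to prove
that $\mathcal S$ meets the slice $\{\mu(0)=0\}$ in a set of positive codimension.

Let $\mu^{(k)}$ and $\beta^{(k)}$ be the Taylor terms with coefficients of degree $k$,
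and let $N_k=\binom{k+2n-1}{2n-1}$ be the dimension of the space of real homogeneous
polynomials of degree $k$ on $\C^n$. Then $\mu^{(k)}$ varies in a space of dimension
$m_k=n(n+1)N_k$. By the polynomial Poincar\'e lemma, the closed form $\beta^{(k)}$
varies in a space of dimension $c_k=2nN_{k+1}-N_{k+2}$. Let $\mathcal I_k$ be the
semialgebraic set of all
$(\mu^{(1)},\ldots,\mu^{(k)},\beta^{(0)},\ldots,\beta^{(k)})$ such that
$\beta^{(0)}\notin\R\,\omega_0$ and the $E_{jl}$ have zero $k$-jet. In particular
$\beta^{(0)}$ has type $(1,1)$, and $\dim\mathcal I_0=n^2$.

Fix a point of $\mathcal I_{k-1}$. After a unitary change of coordinates,
$\beta^{(0)}=i\sum b_j\,dz_j\wedge d\bar z_j$, where the real numbers $b_j$ are not all
equal. The fibre of $\mathcal I_k$ over this point is defined by affine equations in
$(\mu^{(k)},\beta^{(k)})$, with linear part
\begin{equation}\label{linear}
\Bigl(\beta^{(k)}(\partial_{\bar z_j},\partial_{\bar z_l})
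+i(b_l-b_j)\,\mu^{(k)}_{jl}\Bigr)_{j<l}.
\end{equation}
There are at least $n-1$ pairs $j<l$ with $b_j\neq b_l$. Choose $n-1$ of them, and
choose one further pair $j_0<l_0$ arbitrarily. This is possible because
$\binom n2\geq n$ for $n\geq3$. Take $\mu^{(k)}_{j_0l_0}=0$ and
$\beta^{(k)}=d(u\,d\bar z_{l_0}+\bar u\,dz_{l_0})$, with $u$ a complex homogeneous
polynomial of degree $k+1$ in $z,\bar z$. The $(j_0,l_0)$ component of \eqref{linear} is
then $\partial u/\partial\bar z_{j_0}$, which is arbitrary. The other $n-1$ chosen
components can then be prescribed by means of the corresponding $\mu^{(k)}_{jl}$. So
\eqref{linear} has real rank at least $2nN_k$. Therefore
$$
\dim\mathcal I_r-\sum_{k=1}^rm_k\ \leq\ n^2+\sum_{k=1}^r(c_k-2nN_k).
$$
Since $N_{k+1}/N_k\to1$, we have $c_k/N_k\to2n-1$. So the right-hand side is negative
for large $r$. The slice has dimension $\sum m_k$, and its intersection with
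$\mathcal S$ is the projection of $\mathcal I_r$. This proves the lemma.
\end{proof}

To pass from this lemma to currents we use three known results.
\begin{enumerate}
\item[(a)] If $2n\geq6$, every class $A\in H_2(M,\Z)$ with $\omega(A)>0$ is represented
by an embedded symplectic surface \cite[Theorem 1.1]{Li}.
\item[(b)] $M$ has a real-analytic structure for which $\omega$ is analytic \cite{KL},
and smooth Riemannian metrics can be approximated by analytic ones \cite{Gra}.
\item[(c)] If $\Delta$ is a real-analytic function on an open set $V\subseteq\R^N$, then
the ideal $\Delta\,\Ci(V)$ is closed in $\Ci(V)$. This is \L ojasiewicz's division
theorem; see \cite[Chapter VI]{Mal}.
\end{enumerate}
If $V$ is connected and $\Delta\not\equiv0$, then (c) and the open mapping theorem show
that $\Delta u_k\to0$ implies $u_k\to0$ in $\Ci(V)$.

\begin{proof}[Proof of Theorem \ref{nonpure}]
Choose a basis of $H_2(M,\R)$ consisting of integral classes of positive area. By (a)
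they are represented by symplectic surfaces, which are disjoint after a small
perturbation. Take a calibrated $J$ preserving their tangent planes. Anti-invariant
forms vanish on these surfaces, so $H^-=0$. Since the elements of $\mathcal Z^-$ are
harmonic, $\mathcal Z^-=0$. By Lemma \ref{elliptic} this persists under small changes
of $J$.

Perturb $J$ so that, in a Darboux chart, its $r$-jet at a point $q_0$ lies in
$\mathcal U$. This condition is open too. By (b) we can approximate the metric
$\omega(\cdot,J\cdot)$ by an analytic one, and polar decomposition then gives a nearby
analytic calibrated structure. So we may assume that $J$ is analytic, that $H^-=0$, and
that the conclusion of Lemma \ref{jets} holds at all points near $q_0$.

For a $2$-form $\beta$ write $\beta=f\omega+\beta^\circ$, where $f$ is a function and
$\beta^\circ\wedge\omega^{n-1}=0$. On the vector bundle of $r$-jets of closed $2$-forms
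consider the analytic bundle maps
$$
\Phi(j^r_q\beta)=j^r_q(\beta^-),\qquad\Psi(j^r_q\beta)=\beta^\circ(q).
$$
Near $q_0$ we have $\ker\Phi\subseteq\ker\Psi$, so $\Phi$ and $(\Phi,\Psi)$ have the
same rank there. Since $M$ is connected, each of the two maps attains its maximal rank
on a dense open subset of $M$. Hence the two maximal ranks have a common value $m$. In
any connected analytic chart $V$, choose an $m\times m$ minor $\Delta\not\equiv0$ of
the matrix of $\Phi$. Where $\Delta\neq0$, the rows of $\Psi$ are linear combinations
of the corresponding $m$ rows of $\Phi$. By Cramer's rule and continuity, there is a
matrix $L$ of analytic functions on $V$ such that
\begin{equation}\label{cramer}
\Delta\,\Psi=L\,\Phi .
\end{equation}

Now let $a\in\Hh$, and let $\beta_k=f_k\omega+\beta_k^\circ$ be closed representatives
of $a$ with $\beta_k^-\to0$. By \eqref{cramer}, $\Delta\beta_k^\circ\to0$ on $V$. By (c),
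$\beta_k^\circ\to0$ in every chart, hence on $M$. Then
$df_k\wedge\omega=-d\beta_k^\circ\to0$, and so $df_k\to0$. It follows that
$\beta_k-f_k(q_0)\,\omega\to0$, whence $a\in\R[\omega]$. Thus $\Hh=H^+=\R[\omega]$, and
Theorem \ref{duality} gives $H_+$ and $H_-$.

For this structure $\dim(H_+\cap H_-)=b_2(M)-1$, so it is not pure if $b_2(M)\geq2$. If
$b_2(M)=1$, then every calibrated structure has $H^+=H^2(M,\R)$, and is pure and full by
Theorem \ref{tamedthm}.
\end{proof}

We can now list all the implications among the four properties.

\begin{cor}\label{complete}
Fix $n\geq3$. A set of properties among $\Ci$ pure, $\Ci$ full, pure and full implies a
further one, for all compact almost complex manifolds of dimension $2n$, only when this
follows from \eqref{LZimpl}.
\end{cor}

\begin{proof}
By Lemma \ref{product} we may take $n=3$. The structure $J_1$ of Theorem \ref{counter}
has all the properties except fullness, and $J_0$ has all except $\Ci$ fullness. The
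structure of \cite{AT} on $SU(2)\times\T^3$ is $\Ci$ full and pure, but not $\Ci$ pure.
Theorem \ref{nonpure} gives a structure on $\T^6$ which is full and $\Ci$ pure, but not
pure.
\end{proof}

\end{document}
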